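\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cocycle superrigidity for left-right translation actions]
{A short proof of cocycle superrigidity\\ for left-right translation actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ and $\Lambda$ be countable dense subgroups of a profinite or connected compact group $G$, with $\Gamma$ acting strongly ergodically. Under finite generation hypotheses, Gaboriau, Ioana and Tucker-Drob showed that the left-right translation action of $\Gamma\times\Lambda$ on $G$ is virtually cocycle superrigid for countable targets. We give a short, self-contained proof. The same argument yields their theorem on simple Lie groups, and extends it to all connected Lie groups and all countable dense subgroups $\Lambda$.
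\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Since the work of R.~Zimmer \cite{Zi84}, a standard route to orbit equivalence rigidity has been to show that the cocycles of an action come from group homomorphisms. For cocycles into arbitrary countable groups, S.~Popa did this for Bernoulli actions of property (T) groups \cite{Po05} and of non-amenable product groups \cite{Po06}. A.~Ioana then treated profinite actions of property (T) groups \cite{Io08}, and A.~Furman extended his result to compact actions \cite{Fu09}.

Compact actions of product groups were handled by D.~Gaboriau, A.~Ioana and R.~Tucker-Drob \cite{GITD16}, answering a question from \cite{Io08}. As a consequence, they found W$^*$-superrigid compact actions of $\mathbb F_2\times\mathbb F_2$. Their method has since been adapted to translation actions of irreducible lattices \cite{DIP19,DV21}.

\subsection{Cocycle superrigidity}
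We give a shorter proof of the two cocycle superrigidity theorems of \cite{GITD16}. We first fix the terminology.

Let $\Gamma\curvearrowright(X,\mu)$ be a nonsingular action of a countable group on a standard probability space, and let $\Delta$ be a countable group. A {\it cocycle} is a measurable map $w:\Gamma\times X\to\Delta$ with $w(g_1g_2,x)=w(g_1,g_2x)w(g_2,x)$ almost everywhere. Homomorphisms $\Gamma\to\Delta$ are the cocycles that do not depend on $x$. We write $w'\sim w$, and call $w'$ and $w$ {\it cohomologous}, if $w'(g,x)=f(gx)w(g,x)f(x)^{-1}$ almost everywhere for some measurable $f:X\to\Delta$.

\begin{definition}
The action is {\it strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ for all measurable sets $A_n$ such that $\mu(gA_n\triangle A_n)\to 0$ for each $g\in\Gamma$.
\end{definition}

A locally compact Polish group $G$ will always carry a probability measure $\mu$ equivalent to Haar measure. For subgroups $\Gamma,\Lambda<G$, the {\it left-right translation action} of $\Gamma\times\Lambda$ on $G$ is $(g,h)\cdot x=gxh^{-1}$.

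\begin{main}[{\cite[Theorem A]{GITD16}}]\label{A}
Let $\Gamma,\Lambda$ be countable dense subgroups of a compact Polish group $G$. Suppose that $\Gamma\curvearrowright G$ is strongly ergodic and that $\Lambda$ is finitely generated. Let $w:(\Gamma\times\Lambda)\times G\to\Delta$ be a cocycle for the left-right translation action, with $\Delta$ countable.
\begin{enumerate}
\item If $G$ is profinite and $\Gamma$ is finitely generated, then for some open subgroup $G_0<G$ the restriction of $w$ to $((\Gamma\cap G_0)\times(\Lambda\cap G_0))\times G_0$ is cohomologous to a homomorphism.
\item Suppose that $G$ is connected, and let $p:\tilde G\to G$ be a continuous surjective homomorphism with discrete kernel, where $\tilde G$ is locally compact and simply connected. Then the cocycle
$$\tilde w((g,h),x)=w((p(g),p(h)),p(x))$$
for $p^{-1}(\Gamma)\times p^{-1}(\Lambda)\curvearrowright\tilde G$ is cohomologous to a homomorphism.
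\end{enumerate}
\end{main}

The proof also shows that part (2) needs neither compactness nor finite generation.

\begin{main}\label{B}
Let $G$ be a connected locally compact Polish group, and let $p:\tilde G\to G$ be as in Theorem \ref{A}(2). For example, $G$ may be any connected Lie group and $\tilde G$ its universal cover. Let $\Gamma,\Lambda<G$ be countable dense subgroups such that $\Gamma\curvearrowright G$ is strongly ergodic.

Then for every cocycle $w:(\Gamma\times\Lambda)\times G\to\Delta$ with $\Delta$ countable, the lift $\tilde w$ is cohomologous to a homomorphism.
\end{main}

This contains \cite[Theorem B]{GITD16}, where $G$ is a simple Lie group and $\Lambda$ is required to contain an infinite cyclic subgroup with compact closure. To our knowledge, the general statement is new.

\begin{example}
Let $G=SL_n(\mathbb R)$ with $n\geq3$, and let $\Gamma=SL_n(\mathbb Q)$, which acts strongly ergodically \cite{Io14}. By \cite[Corollary 5.4]{GITD16}, $G$ has a dense subgroup $\Lambda\cong\mathbb F_2$ all of whose cyclic subgroups are discrete. Theorem \ref{B} applies to this pair, whereas \cite[Theorem B]{GITD16} does not.
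\end{example}

\begin{remark}\label{compare}
Let $v$ be the restriction of $w$ to $\Lambda$, and put $v_t(h,x)=v(h,tx)$ for $t\in G$. The proof of Theorem \ref{A} in \cite{GITD16} is quantitative. It uses a lemma on integral decompositions to show that $v_t\to v$ in the uniform metric as $t\to1$. It then untwists $v$ by theorems quoted from \cite{Io08,Fu09}, and treats $\Gamma$ in a further step. The non-compact case needs a separate proof, involving bounded generation by tori, measurable selection, full groups and an untwisting theorem from \cite{Io14}.

Our observation is that no convergence is needed. It is enough that $v_t\sim v$ for a set of $t$ of positive measure, with no control on the maps that implement these relations. Indeed, such $t$ form a subgroup, which must then be all of $G$. The implementing maps form a Polish group, which covers $G$ by the open mapping theorem, and a single lift to this covering untwists $\Gamma$ and $\Lambda$ together. This replaces all the steps just listed, for compact and non-compact $G$ alike.
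\end{remark}

\begin{remark}\label{credit}
Several ingredients are due to others. The dichotomy \eqref{gap} and the induction on word length that follows it come from \cite[Lemma 3.1]{GITD16}, where the idea is attributed to \cite{GTD15}. Lemma \ref{majority} is a variant of the minimal norm argument in \cite[Lemma 2.1]{Io08}. Comparing a cocycle with its translates is the strategy of \cite{Io08,Fu09}, and the Fubini argument ending Section \ref{criteria} appears in \cite[Theorem 5.21]{Fu09}. Groups of lifts of translations to a skew product are a familiar tool in the work of Conze and Lesigne and of Host and Kra; see \cite{HK05}.
\end{remark}

\section{Cocycle rigidity criteria}\label{criteria}

This section contains two criteria, one for two cocycles to be cohomologous and one for untwisting a cocycle. Neither involves strong ergodicity.

\subsection{Conventions}
We take all cocycles to be Borel and to satisfy the cocycle identity everywhere, by resetting them to $1$ on an invariant null set. We use the following standard facts about a locally compact Polish group $G$, together with the ergodicity of the translation actions of its dense subgroups.

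\begin{enumerate}
\item[(S1)] The group $L^0(G,\Delta)$ of measurable maps $G\to\Delta$ modulo null sets is Polish for the metric $\mu(\{f\neq f'\})$, and $G$ acts on it continuously by left and by right translations. A Borel family of elements of $L^0$ (or of $L^2$) is represented by a jointly Borel function. See \cite{Mo76}.
\item[(S2)] A subgroup of $G$ that contains a non-null Borel set is open (the Steinhaus--Weil theorem).
\item[(S3)] A continuous surjective homomorphism of Polish groups is open \cite[Theorem 1.2.6]{BK96}. If its kernel is discrete, it is therefore a covering map.
\item[(S4)] If $p:\tilde G\to G$ is as in Theorem \ref{B}, then $p$ is a local isomorphism, and both groups are Polish and locally path connected.\footnote{Simply connected means path connected with trivial fundamental group. Since $\tilde G$ is $\sigma$-compact, $p$ is open, so it is a local isomorphism and $\tilde G$ is Polish. Local path connectedness follows by applying (S3) to the endpoint map on the group of paths in $\tilde G$ that start at $1$.} So a continuous map from $\tilde G$ to the base of a covering has a unique continuous lift, once its value at $1$ is chosen \cite[Propositions 1.33 and 1.34]{Ha02}.
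\end{enumerate}

For a cocycle $w$ of the left-right translation action, we abbreviate $w((g,1),x)$ to $w(g,x)$ and $w((1,h),x)$ to $w(h,x)$. As in Remark \ref{compare}, $v_t(h,x)=w(h,tx)$ and $v=v_1$. These are cocycles for the right translation action of $\Lambda$. Since the two factors commute,
\begin{equation}\label{commute}
w(h,gx)=w(g,xh^{-1})\,w(h,x)\,w(g,x)^{-1}\qquad(g\in\Gamma,\ h\in\Lambda,\ x\in G).
\end{equation}

\subsection{Cocycles that agree with high probability}

\begin{lemma}\label{majority}
Let $\Lambda\curvearrowright(X,\mu)$ be an ergodic nonsingular Borel action of a countable group, and let $V\subseteq X$ be a non-null Borel set meeting every orbit. Let $a_y,b_y:\Lambda\times X\to\Delta$ be Borel families of cocycles, indexed by a standard probability space $(Y,\nu)$. Assume that
$$\nu(\{y\mid a_y(h,x)=b_y(h,x)\})\geq\tfrac34\quad\text{whenever $x\in V$ and $hx\in V$.}$$
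Then $a_y\sim b_y$ for all $y$ in some non-null Borel set.
\end{lemma}

{\it Proof.} Give $\Delta$ the counting measure, and define unitaries on $L^2(Y\times\Delta)$ by
$$(T_{h,x}\eta)(y,d)=\eta\big(y,\,a_y(h,x)\,d\,b_y(h,x)^{-1}\big).$$
Let $\xi$ be the indicator function of $Y\times\{1\}$. For $x\in X$, let $C_x$ be the closed convex hull of $\{T_{h,x}\xi\mid hx\in V\}$, and let $\eta_x$ be its unique element of minimal norm.\footnote{The map $x\mapsto\eta_x$ is Borel. Enumerate the rational convex combinations of the $T_{h,x}\xi$, and take the first one that involves only elements $h$ with $hx\in V$ and whose norm is within $1/n$ of the infimum over such combinations. This choice is Borel in $x$, and converges to $\eta_x$ by the parallelogram law. By (S1) we may take $\eta_x(y,d)$ jointly Borel.} The cocycle identity gives $T_{k,x}T_{h,kx}=T_{hk,x}$. Hence $T_{k,x}C_{kx}=C_x$, and so $T_{k,x}\eta_{kx}=\eta_x$. In other words, for every $k\in\Lambda$, almost everywhere,
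\begin{equation}\label{equivariant}
\eta_{kx}\big(y,\,a_y(k,x)\,d\,b_y(k,x)^{-1}\big)=\eta_x(y,d).
\end{equation}

Every $\eta\in C_x$ satisfies $\eta\geq0$ and $\sum_d\eta(y,d)\leq1$ almost everywhere. So at most one $d$ has $\eta_x(y,d)>\frac12$. Call it $f_y(x)$ when it exists. For $x\in V$, the hypothesis says that $\langle T_{h,x}\xi,\xi\rangle\geq\frac34$ whenever $hx\in V$, and therefore
$$\int_Y\eta_x(y,1)\,\mathrm d\nu(y)=\langle\eta_x,\xi\rangle\geq\tfrac34.$$
By Fubini's theorem, the domain of $f_y$ is non-null for a non-null Borel set of $y$. For almost every such $y$, \eqref{equivariant} shows that this domain is $\Lambda$-invariant, hence co-null, and that $f_y(kx)=a_y(k,x)f_y(x)b_y(k,x)^{-1}$. Thus $a_y\sim b_y$.
\hfill$\blacksquare$

\subsection{Cocycles that are cohomologous to their translates}

\begin{theorem}\label{untwist}
Let $\Gamma,\Lambda$ be countable dense subgroups of a locally compact Polish group $G$, and let $w:(\Gamma\times\Lambda)\times G\to\Delta$ be a cocycle such that $v_t\sim v$ for every $t\in G$.
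\begin{enumerate}
\item If $G$ is profinite and $\Gamma$ is finitely generated, then the conclusion of Theorem \ref{A}(1) holds.
\item If $p:\tilde G\to G$ is as in Theorem \ref{B}, then $\tilde w$ is cohomologous to a homomorphism.
\end{enumerate}
\end{theorem}

{\it Proof.} The transformations $(x,d)\mapsto(tx,f(x)d)$ of $G\times\Delta$ form the Polish group $G\ltimes L^0(G,\Delta)$. Let $Q$ be the closed subgroup of those that commute with the $\Lambda$-action $(x,d)\mapsto(xh^{-1},v(h,x)d)$. Explicitly, $(t,f)\in Q$ means that
$$v_t(h,x)=f(xh^{-1})\,v(h,x)\,f(x)^{-1}\quad\text{for all $h\in\Lambda$ and almost every $x$.}$$
By hypothesis, the projection $\pi:Q\to G$ is onto. If $(1,f)\in Q$, then the set $\{f=1\}$ is $\Lambda$-invariant, hence null or co-null. So $\ker\pi$ is discrete, and $\pi$ is a covering map by (S3). By \eqref{commute}, $\hat g=(g,w(g,\cdot))$ defines a homomorphism $g\mapsto\hat g$ from $\Gamma$ to $Q$.

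We treat the two cases together. In case (1), $p:K\to G$ will be the inclusion of an open subgroup, to be chosen below. In case (2), put $K=\tilde G$.

\medskip
{\bf Claim.} There is a continuous map $\sigma:K\to Q$ with $\pi\circ\sigma=p$ such that, for all $s,t\in K$ and $g\in p^{-1}(\Gamma)$,
\begin{equation}\label{section}
\sigma(st)=\sigma(s)\sigma(t)\qquad\text{and}\qquad \sigma(gtg^{-1})=\widehat{p(g)}\,\sigma(t)\,\widehat{p(g)}^{\,-1}.
\end{equation}

{\it Proof of the claim.} In case (2), let $\sigma$ be the lift of $p$ with $\sigma(1)=1$. In each identity the two sides, as functions of $t$, lift the same map and agree at $t=1$. So they are equal, by (S4).

In case (1), let $W$ be an open neighborhood of $1$ in $Q$ on which $\pi$ is injective, and let $\sigma:\pi(W)\to W$ be the inverse map. Fix a finite symmetric generating set of $\Gamma$. By continuity, there is an open normal subgroup $K\subseteq\pi(W)$ such that $\sigma(s)\sigma(t)$ and $\hat g\sigma(t)\hat g^{-1}$ lie in $W$ for all $s,t\in K$ and all generators $g$. Injectivity on $W$ gives \eqref{section} for these $g$. As $K$ is normal, the second identity passes to products of generators, and so holds for all $g\in\Gamma$.
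\hfill$\square$

\medskip
Put $\tilde w((g,h),x)=w((p(g),p(h)),p(x))$ in both cases. Write $\sigma(t)=(p(t),f_t)$, and let $c:K\times K\to\Delta$ be a Borel version of $c(t,x)=f_t(p(x))$. The first identity in \eqref{section} says that $c(st,x)=c(s,tx)c(t,x)$ almost everywhere. Choose $x_0\in K$ such that this holds at $x=x_0$ for almost every $(s,t)$, and set $\varphi(x)=c(xx_0^{-1},x_0)$. Then
\begin{equation}\label{coboundary}
c(t,x)=\varphi(tx)\varphi(x)^{-1}\quad\text{for almost every $(t,x)\in K\times K$.}
\end{equation}

Fix $\gamma=(g,h)\in p^{-1}(\Gamma)\times p^{-1}(\Lambda)$. Since $\sigma(t)$ commutes with the $\Lambda$-action on $G\times\Delta$, the second identity in \eqref{section} gives
$$\tilde w(\gamma,tx)\,c(t,x)=c(gtg^{-1},gxh^{-1})\,\tilde w(\gamma,x)$$
almost everywhere. Substituting \eqref{coboundary}, we find that the cocycle
$$\tau(\gamma,x)=\varphi(gxh^{-1})^{-1}\,\tilde w(\gamma,x)\,\varphi(x)$$
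satisfies $\tau(\gamma,tx)=\tau(\gamma,x)$ for almost every $(t,x)$. Hence $\tau$ does not depend on $x$. It is thus a homomorphism, and $\tilde w\sim\tau$.
\hfill$\blacksquare$

\section{Main technical result}

\begin{lemma}\label{maintech}
Let $\Gamma,\Lambda$ be countable dense subgroups of a locally compact Polish group $G$, with $\Gamma\curvearrowright G$ strongly ergodic. Assume that either
\begin{enumerate}
\item[(a)] $G$ is compact and $\Lambda$ is finitely generated, or
\item[(b)] $G$ is locally connected.
\end{enumerate}
Then for every cocycle $w:(\Gamma\times\Lambda)\times G\to\Delta$ and every $t\in G$, we have $v_t\sim v$.
\end{lemma}

\subsection{Outline of the proof of Lemma \ref{maintech}}
We compare $v_y$ with $v_{ys}$, where $s$ is small and $y$ is random. The set of $y$ for which they differ at a given point $(h,x)$ is almost $\Gamma$-invariant, so its measure is either small or large. This measure cannot jump from small to large when we multiply $h$ by a generator, or when we move $s$ continuously. So it is always small, and Lemma \ref{majority} applies.

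\subsection{Proof of Lemma \ref{maintech}}
In case (a), let $V=G$ and let $S$ be a finite symmetric generating set of $\Lambda$. In case (b), let $V$ be a compact neighborhood of $1$ and let $S=\emptyset$. For $\gamma\in\Gamma\times\Lambda$ and $s,x\in G$, put
$$B_s(\gamma,x)=\{y\in G\mid w(\gamma,yx)\neq w(\gamma,ysx)\}.$$
By (S1), the measure of this set is continuous in $(s,x)$, and it vanishes for $s=1$.

Strong ergodicity provides a finite set $F\subseteq\Gamma$ and $\varepsilon\in(0,\frac14)$ such that $\mu(A)\notin[\frac14,\frac34]$ whenever $\mu(g^{-1}A\triangle A)<2\varepsilon$ for all $g\in F$. Since $V$ is compact, there is an open neighborhood $U$ of $1$, which we take connected in case (b), such that
\begin{equation}\label{small}
\mu(B_s(\gamma,x))<\varepsilon\quad\text{for all $s\in U$, $x\in V$ and $\gamma\in F\cup S$.}
\end{equation}

Now let $s\in U$, $h\in\Lambda$ and $x\in V$, with $xh^{-1}\in V$. Applying \eqref{commute} at the points $yx$ and $ysx$, we see that for $g\in F$,
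$$g^{-1}B_s(h,x)\,\triangle\,B_s(h,x)\ \subseteq\ B_s(g,x)\cup B_s(g,xh^{-1}).$$
The right side has measure less than $2\varepsilon$, so
\begin{equation}\label{gap}
\mu(B_s(h,x))\notin[\tfrac14,\tfrac34].
\end{equation}

In fact $\mu(B_s(h,x))<\frac14$. In case (b), this follows from \eqref{gap} because the measure is continuous in $s$, it vanishes at $s=1$, and $U$ is connected. In case (a), we use induction on the word length of $h$, the case $h=1$ being trivial. For $k\in S$, the cocycle identity gives
$$B_s(kh,x)\subseteq B_s(k,xh^{-1})\cup B_s(h,x).$$
By \eqref{small} and the induction hypothesis this set has measure less than $\frac12$, and hence less than $\frac14$ by \eqref{gap}.

We can therefore apply Lemma \ref{majority} to the right translation action $\Lambda\curvearrowright G$, the set $V$, and the families $v_y$ and $v_{ys}$ indexed by $(y,s)\in G\times U$, with the normalized restriction of $\mu\times\mu$. By Fubini's theorem, we obtain $y\in G$ and a non-null Borel set $E\subseteq U$ such that $v_{ys}\sim v_y$ for all $s\in E$.

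Finally, $v_r\sim v_{r'}$ implies $v_{rt}\sim v_{r't}$ for all $r,r',t\in G$, by the substitution $x\mapsto tx$. It follows that $H=\{t\in G\mid v_t\sim v\}$ is a subgroup containing $yEy^{-1}$. By (S2), $H$ is open, hence closed. By \eqref{commute}, it contains the dense subgroup $\Gamma$. Thus $H=G$.
\hfill$\blacksquare$

\section{Proofs of Theorems \ref{A} and \ref{B}}

In the setting of Theorem \ref{A}, condition (a) of Lemma \ref{maintech} holds. In the setting of Theorem \ref{B}, condition (b) holds by (S4). In both cases $v_t\sim v$ for every $t\in G$, and Theorem \ref{untwist} gives the conclusion.
\hfill$\blacksquare$

\end{document}
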